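\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb F_2}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{Nil algebras and non-unitarizable torsion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short self-contained proof of Osin's theorem that a finitely generated torsion group can be non-unitarizable. The group is built from a nil algebra of Golod's type, and a non-unitarizable representation is read off from degrees of polynomials. Torsion free examples without non-abelian free subgroups follow in a few lines.
\end{abstract}

\section{Introduction}

A representation $\pi$ of a discrete group $G$ on a Hilbert space is {\it uniformly bounded} if $\sup_{g\in G}\|\pi(g)\|<\infty$. It is {\it unitarizable} if it is similar to a unitary representation, that is, if it preserves an equivalent inner product. One calls $G$ {\it unitarizable} when the first property implies the second for all its representations.

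Amenable groups are unitarizable by the work of Day and Dixmier, while groups containing a non-abelian free subgroup are not; see \cite{Pis}. The first non-unitarizable groups without such subgroups were found by Osin \cite{Osi}, using a criterion of Epstein and Monod \cite{EM}. Our purpose is to give an elementary proof of his main result.

\begin{thm}[Osin]\label{1}
Some finitely generated torsion group is not unitarizable.
\end{thm}

We know of three earlier approaches. The original one combines small cancellation over hyperbolic groups, estimates of $L^2$-Betti numbers, the random forests of \cite{EM}, and an embedding theorem for torsion groups. The group theory can be replaced by a construction of L\"uck and Osin \cite{LO}, but Betti numbers and forests remain. Secondly, Monod and Ozawa \cite{MO} obtained examples of bounded exponent from the Gaboriau--Lyons theorem and Adian's theorem on non-amenability of free Burnside groups. Finally, a recent preprint of OpenAI \cite{OAI} proves that no non-amenable group is unitarizable, by means of Hall's marriage theorem and a random matrix estimate. To deduce Theorem \ref{1} from it, one must still prove that some finitely generated torsion group is non-amenable, as in \cite{Ols}, \cite{Ers} or \cite{CST}.

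The proof below uses none of these results. We construct a graded algebra in which all elements without constant term are nilpotent, together with infinitely many elements $z$ of degree one satisfying $z^2=0$. A Vandermonde determinant shows that any given non-zero element is annihilated by at most seven of them. Hence all but seven of the involutions $1+z$ raise its degree. In a free group of infinite rank, all but one of the generators and their inverses raise the length of a given word, and this is all that the classical non-unitarizable representation of that group requires.

Both ends of this argument are old. The algebra comes from Golod's solution of the general Burnside problem \cite{Gol,GS}, and the analytic step is a special case of a theorem of Bo\.zejko and Fendler \cite{BF}. We prove what we need of each. What appears to be new is the link between them, which is reminiscent of ping-pong with degrees in ${\rm SL}_2$ over a polynomial ring.

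In \cite{Osi}, a second small cancellation construction leads from Theorem \ref{1} to the next result. We replace it by a classical observation of Higman \cite{Hig}.

\begin{thm}[Osin]\label{2}
Some finitely generated torsion free group with no non-abelian free subgroups is not unitarizable.
\end{thm}

Since $L^2$-Betti numbers play no role here, we do not recover the results about them obtained in \cite{Osi} as a by-product.

\section{Nil algebras with few annihilating elements}

Let $F=\FF\langle x_1,\ldots,x_8\rangle$ be the free associative algebra with $1$ over the field of two elements, graded by $\deg x_i=1$. We write $B_n$ for the component of degree $n$ of a graded algebra or ideal $B$ (so $B_n=0$ for $n<0$), and $B_+=\bigoplus_{n>0}B_n$. Ideals are two-sided, and the images of $x_1,\ldots,x_8$ in quotients of $F$ keep their names.

We start with a special case of the Golod--Shafarevich theorem. As in \cite{RR}, induction takes the place of Hilbert series.

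\begin{lem}[Golod--Shafarevich \cite{GS}]\label{GS}
Let $I$ be the ideal of $F$ generated by a set $\RR$ of non-zero homogeneous elements of positive degree. If
\begin{equation}\label{weight}
\sum_{r\in\RR}4^{-\deg r}\le 1,
\end{equation}
then $F_n\not\subseteq I$ for all $n\ge0$.
\end{lem}

\begin{proof}
Put $d_n=\dim F_n/I_n$, so that $d_0=1$. For $n\ge1$ we have
$$
I_n=\sum_{i=1}^8x_iI_{n-1}+\sum_{r\in\RR}rF_{n-\deg r}.
$$
The space $F_n/\sum_i x_iI_{n-1}$ has dimension $8d_{n-1}$. The image of $rF_{n-\deg r}$ in it has dimension at most $d_{n-\deg r}$, because $rI\subseteq\sum_i x_iI$. Assume by induction that $d_j\ge4d_{j-1}$ for all $j<n$. Then
$$
d_n\ \ge\ 8d_{n-1}-\sum_{r\in\RR}d_{n-\deg r}\ \ge\ 8d_{n-1}-\sum_{r\in\RR}4^{1-\deg r}d_{n-1}\ \ge\ 4d_{n-1}.
$$
Thus $d_n\ge4^n$ for all $n\ge 0$.
\end{proof}

Fix a countably infinite set $\Lambda$ of central variables. For a graded quotient $A$ of $F$, we grade the polynomial ring $A[\Lambda]$ by giving these variables degree zero. To each $\lambda\in\Lambda$ we associate the element
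$$
z(\lambda)=\lambda x_1+\lambda^2x_2+\cdots+\lambda^8x_8\in A[\Lambda]_1 .
$$

\begin{thm}\label{alg}
There is an infinite graded quotient $A$ of $F$ with the following properties.
\begin{enumerate}
\item[(a)] $z(\lambda)^2=0$ for all $\lambda\in\Lambda$.
\item[(b)] Every element of $A[\Lambda]_+$ is nilpotent.
\item[(c)] If $0\ne v\in A[\Lambda]$, then $z(\lambda)v=0$ for at most seven $\lambda\in\Lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
We impose (a) and (b) as relations, following Golod \cite{Gol}, and then obtain (c) by passing to a quotient.

Condition (a) asks for the vanishing of the fifteen elements $\sum_{i+j=k}x_ix_j$, $2\le k\le16$. We put them in $\RR$. They contribute $15/16$ to the sum in (\ref{weight}).

Next, list the elements of $F[\Lambda]_+$ as $f_1,f_2,\ldots$. Given $j$, choose $m\ge 1$ so that $f_j$ involves at most $m$ variables from $\Lambda$, each with exponent at most $m$, and has no components of degree above $m$. For $N\ge1$ write
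$$
f_j^N=\sum_{\mu}\sum_{n=N}^{mN} r_{\mu,n}\,\mu,\qquad r_{\mu,n}\in F_n,
$$
where $\mu$ runs over the monomials in these variables with all exponents at most $mN$. There are at most $(mN+1)^{m+1}$ terms. Take $N$ so large that
$$
(mN+1)^{m+1}4^{-N}\le 2^{-j}/16,
$$
and add the non-zero $r_{\mu,n}$ to $\RR$. After this is done for all $j$, the set $\RR$ satisfies (\ref{weight}). Let $I$ be the ideal it generates. Then (a) and (b) hold for every graded quotient of $F/I$.

Now set
$$
J=\{f\in F\mid F_nf\subseteq I\ \text{for all sufficiently large } n\},\qquad A=F/J.
$$
Clearly $J$ is a graded ideal containing $I$. If it contained the finite set $F_k$ for some $k\ge0$, then $I$ would contain $F_{n+k}$ for large $n$, contrary to Lemma \ref{GS}. So $A$ is infinite. Moreover, $x_1f,\ldots,x_8f\in J$ implies $f\in J$. Applying this to each coefficient of a polynomial $v\in A[\Lambda]$, we get
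\begin{equation}\label{ann}
x_1v=\cdots=x_8v=0\quad\Longrightarrow\quad v=0.
\end{equation}

Suppose that $z(\lambda_j)v=\sum_{i=1}^8\lambda_j^i\,(x_iv)=0$ for eight distinct variables $\lambda_1,\ldots,\lambda_8$. The Vandermonde determinant
$$
\Delta=\det(\lambda_j^i)=\lambda_1\cdots\lambda_8\prod_{i<j}(\lambda_j-\lambda_i)
$$
is non-zero in $\FF[\Lambda]$, and Cramer's rule gives $\Delta\, x_iv=0$ for all $i$. Since $A[\Lambda]$ is a free module over the domain $\FF[\Lambda]$, all $x_iv$ vanish. Hence $v=0$ by (\ref{ann}), which proves (c).
\end{proof}

\section{Torsion and torsion free non-unitarizable groups}

The following criterion is a special case of \cite[2.3(i)]{BF}. Its proof is the usual one for free groups, cf.\ \cite[Chapter 2]{Pis}. The closing comparison of one row with one column is also used in \cite[Section 2]{OAI}.

\begin{lem}[Bo\.zejko--Fendler \cite{BF}]\label{crit}
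Let $S=S^{-1}$ be an infinite subset of a group $G$. Suppose that there are a function $h\colon G\to\mathbb Z$ and an integer $k$ such that
$$
|\{s\in S\mid h(sg)\le h(g)\}|\le k\quad\text{for all } g\in G.
$$
Then $G$ is not unitarizable.
\end{lem}

\begin{proof}
Let $\rho$ be the right regular representation on $\ell^2(G)$. We work with $G\times G$ matrices, which need not define bounded operators. Any such matrix can be multiplied by the permutation matrices $\rho(g)$, and it commutes with all of them exactly when its $(a,b)$ entry depends only on $ab^{-1}$.

Split the matrix with entries $\mathbf 1_S(ab^{-1})$ as $P+Q$, where $P$ keeps the entries with $h(a)\le h(b)$ and $Q$ keeps those with $h(a)>h(b)$. By assumption, $P$ has at most $k$ ones in each column. As $S=S^{-1}$, the matrix $Q$ has at most $k$ ones in each row. Since $P+Q$ commutes with $\rho$, we may define
$$
D(g)=\rho(g)P-P\rho(g)=Q\rho(g)-\rho(g)Q .
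$$
The entries of $D(g)$ lie in $\{0,\pm1\}$. At most $2k$ of them are non-zero in each column, by the first expression, and in each row, by the second. The Cauchy--Schwarz inequality gives
$$
\|D(g)\xi\|^2\le 2k\sum_{a,b}|D(g)(a,b)|\,|\xi(b)|^2\le4k^2\|\xi\|^2,\qquad \xi\in\ell^2(G).
$$
Also $D(gg')=\rho(g)D(g')+D(g)\rho(g')$. Therefore
$$
\pi(g)=\begin{pmatrix}\rho(g)&D(g)\\0&\rho(g)\end{pmatrix}
$$
is a uniformly bounded representation on $\ell^2(G)\oplus\ell^2(G)$.

Suppose that $\pi$ is unitarizable. Then the invariant subspace $\ell^2(G)\oplus0$ has a closed invariant complement. By the closed graph theorem, this complement is $\{(L\xi,\xi)\mid\xi\in\ell^2(G)\}$ for a bounded operator $L$. Its invariance means that $\rho(g)L+D(g)=L\rho(g)$, i.e., that $L+P$ commutes with $\rho$. Thus for some $f\colon G\to\mathbb C$,
$$
(L+P)(a,b)=f(ab^{-1}),\qquad (L-Q)(a,b)=(f-\mathbf 1_S)(ab^{-1}).
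$$
The columns of $L+P$ and the rows of $L-Q$ are square summable. So both $f$ and $f-\mathbf 1_S$ belong to $\ell^2(G)$, which is impossible as $S$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
Take $A$ from Theorem \ref{alg} and let $U=1+A[\Lambda]_+$. For $w\in A[\Lambda]_+$ and large $n$, we have $(1+w)^{2^n}=1+w^{2^n}=1$ by (b). Hence $U$ is a torsion group under multiplication. Its subgroup $T=\langle1+x_1,\ldots,1+x_8\rangle$ spans $A$ over $\FF$, and so is countably infinite.

We may therefore label the variables as $\Lambda=\{\lambda_t\mid t\in T\}$. Let $T$ act on $A[\Lambda]$ by the automorphisms that fix $A$ pointwise and permute the variables by $t\cdot\lambda_{t'}=\lambda_{tt'}$. This action preserves $U$, and $U\rtimes T$ is a torsion group since $U$ and $T$ are. Consider its elements
$$
s_t=(1+z(\lambda_t),\,1),\qquad t\in T.
$$
They are pairwise distinct, as $z(\lambda_t)$ is a non-constant polynomial in $\lambda_t$, and $s_t^2=1$ by (a). Let $G$ be the subgroup of $U\rtimes T$ generated by $s_1$ and $\{1\}\times T$. It is a torsion group on nine generators. Since $s_t=(1,t)s_1(1,t)^{-1}$, it contains the infinite set $S=S^{-1}=\{s_t\mid t\in T\}$.

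For $g=(u,t')\in G$, let $v$ be the highest non-zero homogeneous component of $u$, and put $h(g)=\deg v$. We have $s_tg=(u+z(\lambda_t)u,\,t')$, and the component of degree $h(g)+1$ of $u+z(\lambda_t)u$ is $z(\lambda_t)v$. By (c), it follows that $h(s_tg)>h(g)$ for all but at most seven $t\in T$. Lemma \ref{crit} applies with $k=7$.
\end{proof}

One more classical fact lets us remove the torsion.

\begin{lem}[Higman \cite{Hig}]\label{tf}
If $N$ is a normal subgroup of a free group $E$, then $E/[N,N]$ is torsion free.
\end{lem}

\begin{proof}
Let $w\in E$ satisfy $w^n\in[N,N]$ with $n\ge1$, and put $H=\langle w,N\rangle$. The groups $H$ and $N$ are free, so their abelianizations are torsion free. For $H$ this gives $w\in[H,H]$, and hence $w\in N$ because $H/N$ is cyclic. For $N$ it then gives $w\in[N,N]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
Write the group $G$ of Theorem \ref{1} as $E/N$ with $E$ free of finite rank. The group $E/[N,N]$ is finitely generated, and torsion free by Lemma \ref{tf}. Any two of its elements have positive powers in the abelian subgroup $N/[N,N]$, so they cannot freely generate a free group. Finally, a uniformly bounded non-unitarizable representation of $G$ pulls back to one of $E/[N,N]$.
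\end{proof}

\begin{rem}
The group $G$ constructed above is a $2$-group, and it is residually finite. Indeed, let $T_n$ be the image of $T$ in the finite ring $A/A_{\ge n}$, and let
$$
B^{(n)}=(A/A_{\ge n})[\lambda_q\mid q\in T_n]\big/(\lambda_q^n\mid q\in T_n).
$$
The natural maps $A[\Lambda]\to B^{(n)}$ and $T\to T_n$ induce a homomorphism from $G$ to the finite group $(B^{(n)})^\times\rtimes T_n$. Any given non-trivial element of $G$ has non-trivial image once $n$ is large.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BF} M. Bo\.zejko, G. Fendler, Herz--Schur multipliers and uniformly bounded representations of discrete groups, {\it Arch. Math. (Basel)} {\bf 57} (1991), 290--298.

\bibitem{CST} A. Cascioli, S. Shepherd, K. Tent, A new proof of nonamenability for free Burnside groups of odd exponent, arXiv:2611.16826.

\bibitem{EM} I. Epstein, N. Monod, Non-unitarisable representations and random forests, {\it Int. Math. Res. Not.} (2009); arXiv:0811.3422.

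\bibitem{Ers} M. Ershov, Kazhdan quotients of Golod--Shafarevich groups (with appendices by A. Jaikin-Zapirain), {\it Proc. London Math. Soc.} {\bf 102} (2011); arXiv:0908.3734.

\bibitem{Gol} E. S. Golod, On nil-algebras and finitely approximable $p$-groups, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 28} (1964), 273--276.

\bibitem{GS} E. S. Golod, I. R. Shafarevich, On the class field tower, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 28} (1964), 261--272.

\bibitem{Hig} G. Higman, Finite groups having isomorphic images in every finite group of which they are homomorphic images, {\it Quart. J. Math. Oxford (2)} {\bf 6} (1955), 250--254.

\bibitem{LO} W. L\"uck, D. Osin, Approximating the first $L^2$-Betti number of residually finite groups, {\it J. Topol. Anal.} {\bf 3} (2011), 153--160.

\bibitem{MO} N. Monod, N. Ozawa, The Dixmier problem, lamplighters and Burnside groups, {\it J. Funct. Anal.} {\bf 258} (2010), 255--259.

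\bibitem{Ols} A. Yu. Olshanskii, On the question of the existence of an invariant mean on a group, {\it Uspekhi Mat. Nauk} {\bf 35} (1980), no. 4, 199--200.

\bibitem{OAI} OpenAI, Unitarizability implies amenability for discrete groups, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Osi} D. V. Osin, $L^2$-Betti numbers and non-unitarizable groups without free subgroups, {\it Int. Math. Res. Not.} (2009); arXiv:0812.2093.

\bibitem{Pis} G. Pisier, {\it Similarity problems and completely bounded maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\bibitem{RR} Alon Regev, Amitai Regev, The Golod--Shafarevich counter-example without Hilbert series, arXiv:0901.1426.

\end{thebibliography}

\end{document}
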